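\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cH}{\mathcal H}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title{Cohomogeneity one K\"ahler--Einstein manifolds of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

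\begin{abstract}
Let a compact connected Lie group $G$ act with cohomogeneity one on a K\"ahler manifold $M$, and let $S$ be a singular orbit. We show that the invariant K\"ahler--Einstein metrics near $S$ with Einstein constant $\lambda$ are parametrized by one positive number and an invariant $2$-form on $S$, subject to a linear equation and a positivity condition. Such a metric has a complete non-compact extension if and only if $\lambda\le 0$. For semisimple $G$ and manifolds of standard type this is a theorem of Alekseevsky and Zuddas; we need neither hypothesis. We then classify, in all dimensions, the complete non-compact K\"ahler--Einstein manifolds of cohomogeneity one under a compact group. Up to coverings, we also settle the case of isometric actions which do not preserve the complex structure.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

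This paper is about K\"ahler manifolds $(M,J,\omega)$ on which a compact connected Lie group $G$ acts by holomorphic isometries with an orbit of real codimension one. We call them \emph{cohomogeneity one K\"ahler $G$-manifolds}. Orbits of codimension one are \emph{regular} and the others are \emph{singular}. The metric is K\"ahler--Einstein with constant $\lambda$ if its Ricci form is $\lambda\omega$.

For semisimple $G$, such a manifold is said to be of \emph{standard type} \cite{PS1,AZ1} when its regular orbits $G/L$ have two properties:
\begin{enumerate}
\item[(i)] $F=G/N_G(L)$ is a flag manifold and $G/L\to F$ is a circle bundle;
\item[(ii)] this projection is holomorphic for the induced CR structure and a fixed invariant complex structure on $F$.
\end{enumerate}
Both are real restrictions. The first fails for $T^*\CP^k$, and the second fails for the affine quadric. Together they force the singular orbits to be complex, whereas in general a singular orbit can be complex, totally real, or neither.

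\smallskip
K\"ahler--Einstein metrics on vector bundles which depend on one function of one variable go back to E.~Calabi \cite{Ca} and to N.~Koiso and Y.~Sakane \cite{KS}. F.~Podest\`a and A.~Spiro \cite{PS1} studied them on manifolds of standard type. A.~Dancer and M.~Wang \cite{DW} obtained a classification under the assumption that the isotropy representation of $G/L$ has pairwise inequivalent summands. Our starting point is the main theorem of D.~Alekseevsky and F.~Zuddas \cite{AZ1}, made explicit for the classical groups in \cite{AZ2}. On a standard manifold with one singular orbit, it reduces the Einstein equation to an ODE and a linear relation
\begin{equation}\label{eq:AZ}
Z^{Kos}=\lambda Z_0+\kappa m Z^0
\end{equation}
for the Koszul vector of $F$, and it shows that the metric extends to a complete one exactly when $\lambda\le0$.

Outside the standard class, the compact case was studied in \cite{HS,PS2}, and T.~Delcroix \cite{De} gave an existence criterion for all projective manifolds of cohomogeneity one. The non-compact results known to us concern particular groups or manifolds. A.~Dancer and I.~Strachan \cite{DSt} treated $G=SU_2$. On the tangent bundle of a compact rank one symmetric space (CROSS), M.~Stenzel \cite{St} constructed a complete Ricci-flat metric, and all the complete invariant Ricci-flat K\"ahler metrics were found in \cite{GGM}. The Cheng--Yau metrics \cite{CY} of the tubes in these bundles are described in \cite{Kan}. Hyperk\"ahler metrics of cohomogeneity one were classified by M.~Atiyah and N.~Hitchin \cite{AH} in dimension four, and by A.~Dancer and A.~Swann \cite{DSw} for simple groups in higher dimensions. R.~Conlon and H.-J.~Hein \cite{CH} classify Calabi--Yau manifolds with no symmetry assumption, but they assume a conical end. For the Riemannian initial value problem at a singular orbit see \cite{EW,VZ}.

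\smallskip
Our aim is to prove the theorem of \cite{AZ1} for every compact group and with no assumption on the orbits. Let $S$ be a singular orbit and put $\cH=TS\cap JTS$. The restriction $\rho_0$ to $S$ of the Ricci form of an invariant volume form depends only on $J$. We prove (Theorem~\ref{th:main}) that the germs along $S$ of invariant K\"ahler--Einstein metrics correspond bijectively to the pairs $(\omega_0,v)$, where $\omega_0$ is a closed invariant $2$-form on $S$, positive on $\cH$, with
\begin{equation}\label{eq:lin}
\rho_0=\lambda\omega_0 ,
\end{equation}
and $v$ is the value of the volume form along $S$. Every germ with $\lambda\le0$ has a unique complete non-compact extension. For standard manifolds, (\ref{eq:lin}) is (\ref{eq:AZ}).

We deduce (Theorem~\ref{th:class}) that a complete non-compact cohomogeneity one K\"ahler--Einstein $G$-manifold is one of the following:
\begin{enumerate}
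\item[(a)] a homogeneous vector bundle ($\lambda=0$) or ball bundle ($\lambda<0$), with a metric given by quadratures;
\item[(b)] a tube of finite radius over a CROSS, with the Cheng--Yau metric;
\item[(c)] up to a finite covering and a flat torus factor, a Stenzel manifold or Calabi's hyperk\"ahler manifold $T^*\CP^k$ with a rotated complex structure;
\item[(d)] a flat $\R\times T^{2n-1}$, a hyperbolic annulus or a hyperbolic punctured disc.
\end{enumerate}
If $G$ is only required to preserve the metric, then, up to coverings and flat factors, only the Taub--NUT and Atiyah--Hitchin metrics have to be added (Theorem~\ref{th:iso}). The metrics in these lists are known. What is new is that there are no others, and that every germ with $\lambda\le0$ belongs to one of them.

\smallskip
The paper is organized as follows. Section 2 collects the facts about invariant forms that we need. In Section 3 we solve the Monge--Amp\`ere equation near an arbitrary singular orbit. In Sections 4 and 5 we show that (\ref{eq:lin}) with $\lambda\le0$ determines the complex structure near $S$. It is that of the normal bundle if $S$ is complex. Otherwise it is, up to a torus, that of a complexified CROSS. In both cases we realize every pair $(\omega_0,v)$ by a complete metric. The three theorems are stated and proved in Section 6.

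\section{Preliminaries}

\subsection{Conventions}

Manifolds are connected, $n=\dim_\C M$, and $G$ acts almost effectively. We fix an invariant scalar product $\langle\cdot,\cdot\rangle$ on $\fg=\fg'\oplus\fz$, where $\fg'=[\fg,\fg]$ and $\fz$ is the centre. The vector field generated by $X\in\fg$ is $\hat X$, and $\widehat{X+iY}=\hat X+J\hat Y$. We put $\omega=g(J\cdot,\cdot)$ and $\Delta=\operatorname{div}\nabla$. A volume form $\Omega$ is a Hermitian metric on $K_M^{-1}$. Its curvature is the Ricci form $\rho(\Omega)$, so that
\[
\rho(e^f\Omega)=\rho(\Omega)-\ddb f .
\]

Let $S=G/H=G\cdot o$ be a singular orbit, with normal space $V$ at $o$. The identity component $H^0$ is transitive on the unit sphere of $V$, and the normal exponential map identifies a neighbourhood of $S$ with $G\times_HB$ for a ball $B\subset V$. Let $r$ be half the squared distance from $S$. By Whitney's theorem on even functions, the smooth invariant functions near $S$ are the smooth functions of $r\ge0$. In particular their differentials vanish along $S$.

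\subsection{Closed invariant forms and the orbit space}

If $\beta$ is a closed invariant $2$-form on an orbit $G\cdot y$, then $\beta_y(\hat X,\hat Y)$ is a $2$-cocycle on $\fg$. Since $H^2(\fg)=\Lambda^2\fz^*$,
\begin{equation}\label{eq:cocycle}
\beta_y(\hat X,\hat Y)=\langle\xi,[X,Y]\rangle+c(X,Y)
\end{equation}
for a unique $\xi\in\fg'$ and a unique skew form $c$ with $\fg'\subset\ker c$. The stabilizer $G_y$ fixes $\xi$, and $\beta(\hat\fg',\hat\fz)=0$. The kernel of the cocycle is $C_{\fg'}(\xi)\oplus(\fz\cap\ker c)$, and hence $\fg_y\subset\ker c$.

\begin{lemma}\label{lem:orbits}
A complete non-compact cohomogeneity one K\"ahler $G$-manifold is either $\R\times G/L$, or it has exactly one singular orbit and the normal exponential map $G\times_HV\to M$ is a diffeomorphism.
\end{lemma}

\begin{proof}
By the general structure of cohomogeneity one manifolds (see \cite[Section 2.1]{AZ1}), we only have to exclude a hypersurface orbit $G\cdot y$ whose stabilizer reverses the unit normal $T$. Apply (\ref{eq:cocycle}) to $\omega$. The kernel of the cocycle is an orthogonal sum $\fg_y\oplus\R Z$ with $\hat Z_y=JT$. The space $[\fg_y,Z]$ lies in this kernel and is orthogonal to it, so it is zero. Thus $Z$ is central in $C_\fg(\xi)$. The group $C_G(\xi)$ is connected and contains $G_y$. Hence $G_y$ fixes $Z$, and so it fixes $T$.
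\end{proof}

\begin{lemma}\label{lem:cont}
Let $M_1,M_2$ be complete non-compact cohomogeneity one K\"ahler--Einstein $G$-manifolds, each with a singular orbit. An equivariant holomorphic isometry between tubular neighbourhoods of these orbits extends uniquely to an equivariant holomorphic isometry $M_1\to M_2$.
\end{lemma}

\begin{proof}
K\"ahler--Einstein metrics are real analytic. By Lemma~\ref{lem:orbits}, the normal exponential maps extend the given map to an equivariant analytic diffeomorphism. It preserves $g$ and $J$ on an open set, hence everywhere.
\end{proof}

\subsection{The anticanonical map}

The following map was used for homogeneous CR manifolds in \cite{AHR,AS}. Let $M^o$ be the open set of points $y$ where the evaluation map $\fg^\C\to T_yM$ is onto. It contains all regular orbits. Let $\fq_y$ be the kernel of the evaluation map. Then $\tau(y)=\fq_y$ is an equivariant holomorphic map from $M^o$ to a Grassmannian, and $TM^o$ is the pull back of the universal quotient bundle. The quotient metric gives an invariant volume form $\Omega_*$ on $M^o$, whose Ricci form is the pull back of a K\"ahler form on the Grassmannian. The vector $d\tau(\hat X_y)$ is the map $\fq_y\to\fg^\C/\fq_y$ induced by $\operatorname{ad}X$. This proves the next lemma.

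\begin{lemma}\label{lem:anti}
The form $\eta=\rho(\Omega_*)$ is non-negative on $M^o$. For $X\in\fg$, one has $\eta(\hat X_y,J\hat X_y)=0$ if and only if $X$ normalizes $\fq_y$.
\end{lemma}

\section{The Einstein equation near a singular orbit}

In Sections 3--5, $M$ is a cohomogeneity one K\"ahler $G$-manifold, $S$ is a singular orbit and $\cH=TS\cap JTS$.

\subsection{Admissible data}

A $2$-form $\beta$ is \emph{positive on $\cH$} if its restriction to $\cH$ is $J$-invariant and $\beta(w,Jw)>0$ for $0\ne w\in\cH$. The condition is empty if $\cH=0$.

If $f$ is an invariant function, then $df$ vanishes along $S$, so the pull back of $\ddb f=-\frac12d(df\circ J)$ to $S$ is zero. Therefore the pull back $\rho_0$ of $\rho(\Omega)$ to $S$ is the same for all invariant volume forms $\Omega$.

\begin{definition}
A \emph{$\lambda$-admissible datum} is a pair $(\omega_0,v)$, where $\omega_0$ is a closed invariant $2$-form on $S$ which is positive on $\cH$ and satisfies $\rho_0=\lambda\omega_0$, and $v$ is a positive invariant section of $\Lambda^{2n}T^*M$ along $S$.
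\end{definition}

The possible $v$ form a ray. An invariant K\"ahler--Einstein metric $\omega$ near $S$ has the admissible datum $(\omega|_{TS},\,\omega^n|_S)$.

\subsection{The Monge--Amp\`ere equation}

\begin{proposition}\label{prop:MA}
Let $\beta$ be a closed invariant real $(1,1)$-form near $S$ which is positive on $\cH$, let $\Omega$ be an invariant volume form near $S$, and let $\lambda\in\R$. There is exactly one germ along $S$ of a smooth invariant function $u$ such that
\[
u|_S=0,\qquad \beta+\ddb u>0,\qquad(\beta+\ddb u)^n=e^{-\lambda u}\Omega .
\]
\end{proposition}

\begin{proof}
Write $u=U(r)$ and $p=U'$. Then
\[
(\beta+\ddb u)^n=\big(a(r,p)+rp'\,b(r,p)\big)\Omega,
\]
where $a$ and $b$ are the polynomials in $p$, with coefficients smooth in $r$, defined by
\[
a\,\Omega=(\beta+p\,\ddb r)^n,\qquad
rb\,\Omega=n\,i\partial r\wedge\bar\partial r\wedge(\beta+p\,\ddb r)^{n-1}.
\]
Along $S$ we have $\ddb r(w,Jw)=\frac12(|w^\perp|^2+|(Jw)^\perp|^2)$, where $\perp$ denotes the normal component. This form is non-negative and non-zero, and its kernel is $\cH$. So the numbers $p$ for which $\beta+p\,\ddb r>0$ along $S$ fill a half-line $(p_0,\infty)$. On this half-line $a(0,p)$ increases from $0$ to $\infty$ with positive derivative. Also $b(0,p)>0$ there, because $|dr|^2=2r$.

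It follows that $p(0)$ must be the unique $p_*>p_0$ with $a(0,p_*)=1$. The equation becomes
\[
rp'=\frac{e^{-\lambda U}-a(r,p)}{b(r,p)}=-\delta(p-p_*)+R(r,U,p),\qquad U(r)=\int_0^rp .
\]
Here $\delta=(\partial_pa/b)(0,p_*)>0$, and $R$ is smooth with $R=\partial_pR=0$ at $(0,0,p_*)$. For $p$ continuous at $0$ this is equivalent to
\[
p(r)-p_*=\int_0^1\sigma^{\delta-1}R\big(\sigma r,U(\sigma r),p(\sigma r)\big)\,d\sigma .
\]
Extend $R$ smoothly to $r<0$. The function $q(y)=p(\varepsilon y)$, $y\in[0,1]$, has to satisfy
\[
q(y)-p_*-\int_0^1\sigma^{\delta-1}R\Big(\varepsilon\sigma y,\ \varepsilon\!\int_0^{\sigma y}\!q,\ q(\sigma y)\Big)d\sigma=0 .
\]
The left side is a smooth map of $(\varepsilon,q)\in\R\times C^0[0,1]$ near $(0,p_*)$. It vanishes at this point, and there its derivative in $q$ is the identity. By the implicit function theorem, for small $\varepsilon$ there is a unique solution $q_\varepsilon$ close to $p_*$, and it is smooth in $\varepsilon$. This gives uniqueness of the germ of $p$.

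For $\sigma\in[0,1]$ the function $y\mapsto q_\varepsilon(\sigma y)$ solves the equation with parameter $\varepsilon\sigma$. Hence $q_\varepsilon(\sigma)=q_{\varepsilon\sigma}(1)$, and $p(r):=q_r(1)$ is a smooth solution.
\end{proof}

\section{Manifolds with a complex singular orbit}\label{sec:complex}

Suppose that $S$ is complex. Let $E\to S$ be its holomorphic normal bundle, of rank $m$, with an invariant Hermitian metric. Let $F=\mathbb P(E)=G/K$ be the bundle of lines, and let $N\to F$ be the tautological bundle. On $E\setminus S=N\setminus F$ put $s(e)=\log|e|^2$. Then $\ddb s=\theta$ is the curvature form of $N^{-1}$ (we omit pull backs), and $\theta$ is positive on the fibres of $F\to S$. In particular $F$ has an invariant K\"ahler metric. Let $\rho^F$ be its Ricci form. From $K_F^{-1}=K_M^{-1}|_S\otimes N^{-m}$ we get
\begin{equation}\label{eq:kos}
\rho^F=\rho_0+m\theta .
\end{equation}
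So (\ref{eq:lin}) reads $\rho^F=\lambda\omega_0+m\theta$, which is (\ref{eq:AZ}) written in terms of forms.

We use Matsushima's theorem \cite{Ma} (see also \cite[Chapter 8]{Be}). A K\"ahler manifold which is homogeneous under $G$ is the product of a flat complex torus, on which $\fg'$ acts trivially, and a flag manifold, on which $\fz$ acts trivially. Write $F=A\times F'$ accordingly. The form $\rho^F$ is the pull back of a positive form on $F'$. Thus, if $\rho_0\le0$, then $\theta\ge0$ on $F$ and $\theta>0$ on $F'$.

\subsection{Reduction to homogeneous vector bundles}

In general $M$ is not isomorphic to $E$ near $S$; a conic in $\CP^2$ is an example. The sign of $\rho_0$ rules this out.

\begin{proposition}\label{prop:lin}
Assume that $S$ is complex and $\rho_0\le0$.
\begin{enumerate}
\item[(i)] The identity of $S$ extends to an equivariant biholomorphism from a ball bundle in $E$ onto a neighbourhood of $S$ in $M$.
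\item[(ii)] A closed invariant real $(1,1)$-form $\beta$ whose pull back to $S$ vanishes equals $\ddb u$ near $S$ for a smooth invariant function $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y=eK\in F$, and let $\fq$ be the kernel of $\fg^\C\to T_yF$. Then $\fg^\C=\fg+\fq$. An element $X\in\fk$ acts on the line $N_y$ by $i\langle Y_0,X\rangle$, for some $Y_0$ in the centre of $\fk$. We have $Y_0\ne0$, because $K$ is transitive on the unit circle of $N_y$. We call the eigenvalues of $-iY_0$ \emph{weights}. The weight of $N_y$ is $w_0=|Y_0|^2>0$.

Since $N^{-1}$ is ample on $F'$, the Borel--Weil theorem identifies $F'$ with the orbit of a highest weight line, and $N_y$ with that line. The highest weight is dual to the $\fg'$-component of $Y_0$. So the stabilizer of this line in $(\fg')^\C$ is the sum of the non-negative weight spaces. The centre $\fz^\C$ has weight $0$. We conclude that
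\begin{equation}\label{eq:weights}
\text{the weights of $\fq$ are $\ge0$, and the weights of $T_yF$ are $\le0$.}
\end{equation}

(i) As in \cite{HS}, let $\tilde M$ be the blow up of $M$ along $S$. Its exceptional divisor is $F$, with normal bundle $N$. Choose a holomorphic chart at $y$ which identifies the action of $K$ with its linear action on $T_y\tilde M=N_y\oplus T_yF$. Let $D$ be a small disc in $N_y$, with linear coordinate $z$, regarded as a curve in $\tilde M$.

Let $Y\in\fq$ have weight $w\geq 0$. Along $D$ we can write $\hat Y=\sum_{j\ge1}z^j\xi_j$, where $\xi_j\in T_y\tilde M$ has weight $w+jw_0$. By (\ref{eq:weights}), $\xi_j=0$ for $j\ge2$, and $\xi_1\in N_y$. Hence for every $Y\in\fq$
\[
\hat Y|_D=\chi(Y)\,z\partial_z ,
\]
where $\chi$ is the character by which $\fq$ acts on the normal line. The same formula holds for the action on the total space of $N$.

Now $G\times_KD$ is a disc bundle in $N$. For small $D$ the natural map $\Psi:G\times_KD\to\tilde M$ is an equivariant diffeomorphism onto a neighbourhood of $F$. At the points of $D$, the differential $d\Psi$ carries the field $\hat Y$ of $N$ to the field $\hat Y$ of $\tilde M$, both for $Y\in\fg$ and for $Y\in\fq$. So it does this for all $Y\in\fg^\C$. At $z\ne0$ both evaluation maps are complex linear and onto. Thus $d\Psi$ is complex linear, and $\Psi$ is biholomorphic. It is the identity on $F$, so it descends to a homeomorphism of the blown down spaces. This is biholomorphic by Riemann's extension theorem.

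(ii) Pull $\beta$ back to the disc bundle in $N$. The radial homotopy formula gives $\beta=d\gamma$, where $\gamma$ is real, invariant, and zero at the points of $F$. Then $\bar\partial\gamma^{0,1}=0$. Solve $\bar\partial f=\gamma^{0,1}$ on $D$, average over $K$, and extend $f$ by $G$-invariance. The result is a smooth function of $|e|^2$.

The form $\alpha=\gamma^{0,1}-\bar\partial f$ is $\bar\partial$-closed, vanishes on vertical vectors, and is zero at the points of $F$. So along $D$ it is a $K$-equivariant holomorphic map $D\to\Lambda^{0,1}_yF\cong T_yF$ which vanishes at $0$. Its $j$-th Taylor coefficient has weight $jw_0>0$, and is zero by (\ref{eq:weights}). Hence $\alpha=0$ and $\beta=\ddb(2\operatorname{Im}f)$. Being a smooth function of $|e|^2$, $f$ is smooth on the ball bundle in $E$.
\end{proof}

\subsection{K\"ahler--Einstein metrics on the bundle}

The following construction is that of \cite{Ca,KS,DW,AZ1}. We check that it needs no assumption on the regular orbits.

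Let $\lambda\le0$, and let $\omega_0$ be an invariant K\"ahler form on $S$ with $\rho_0=\lambda\omega_0$. Then $\omega_0+x\theta>0$ on $F$ for all $x>0$. Fix an invariant volume form $\Omega_F$ on $F$ and define
\begin{equation}\label{eq:profile}
P(x)\,\Omega_F=(\omega_0+x\theta)^{n-1},\qquad
\varphi(x)=\frac1{P(x)}\int_0^x(m-\lambda\sigma)P(\sigma)\,d\sigma .
\end{equation}
Let $x(s)>0$ solve $dx/ds=\varphi(x)$, let $u'(s)=x$, and put
\begin{equation}\label{eq:calabi}
\omega=\omega_0+\ddb u(s)=\omega_0+x\theta+\varphi(x)\,i\partial s\wedge\bar\partial s .
\end{equation}

\begin{proposition}\label{prop:bundle}
Formula (\ref{eq:calabi}) defines a complete K\"ahler--Einstein metric with constant $\lambda$. It is defined on all of $E$ if $\lambda=0$, and on a ball bundle if $\lambda<0$. These metrics realize all $\lambda$-admissible data.
\end{proposition}

\begin{proof}
The polynomial $P$ is positive for $x>0$ and vanishes to order $m-1$ at $0$. So $\varphi$ is rational, positive for $x>0$, and $\varphi=x+O(x^2)$. Thus $s-\log x$ is analytic at $x=0$. It follows that $x$ and $u$ are analytic functions of $|e|^2$, and we can take $u=a|e|^2+O(|e|^4)$. Here $a>0$ is a free constant of integration. So $\omega$ is smooth and positive along $S$, its restriction to $S$ is $\omega_0$, and $\omega^n|_S$ is proportional to $a^m$.

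We have $\omega^n=n\varphi P\,i\partial s\wedge\bar\partial s\wedge\Omega_F$ and $\frac d{ds}\log(\varphi P)=m-\lambda x$. By (\ref{eq:kos}), the Ricci form is
\[
\rho^F-\ddb\log(\varphi P)=\rho^F-m\theta+\lambda\,\ddb u=\lambda\omega .
\]
As $x\to\infty$, $\varphi$ grows like $x$ if $\lambda=0$ and like $x^2$ if $\lambda<0$. So $s=\int dx/\varphi$ is unbounded above in the first case and bounded above in the second. The distance from $S$ is a constant multiple of $\int_0^xd\sigma/\sqrt{\varphi(\sigma)}$, which diverges in both cases.
\end{proof}

\begin{remark}\label{rem:torus}
Write $S=A\times S'$, where $A=\C^k/\Lambda$ and $S'$ is a flag manifold. The action of a complement to $\fz\cap\fh$ in $\fz$ identifies the pull back of $E$ to $\C^k\times S'$ with $\C^k\times E|_{S'}$ as a Hermitian bundle. By Schur's lemma, the Chern connection in the directions of $\C^k$ is given by a constant imaginary scalar $1$-form, which a gauge transformation removes. So the universal cover of (\ref{eq:calabi}) is the product of flat $\C^k$ and a metric of the same kind over $S'$. In particular $k=0$ if $\lambda<0$.
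\end{remark}

\subsection{Description in terms of painted Dynkin diagrams}\label{sec:dynkin}

Let $S$ be a flag manifold, and let $\pi_1,\dots,\pi_l$ be the fundamental weights of its black roots. If $m>1$, the semisimple part of $H$ acts on $E_o$ as $SU_m$ or $Sp_{m/2}$, by the classification of groups transitive on spheres. So the diagram of $F$ has one more black root. It is an end root of a white component $A_{m-1}$, or the short end root of a white component $C_{m/2}$. Let $\pi_0$ be its fundamental weight, and put $\pi_0=0$ if $m=1$.

The bundle $E$ is determined by the weight $\pi_0+\sum k_j\pi_j$ of $N^{-1}$, where $k_j\in\mathbb Z$. Write the sum of the positive black roots of $F$ as $m\pi_0+\sum n_j\pi_j$. By (\ref{eq:kos}), $\rho_0$ corresponds to $\sum(n_j-mk_j)\pi_j$. Hence admissible data exist for $\lambda=0$, $\lambda<0$ or $\lambda>0$ exactly when $mk_j=n_j$, $mk_j>n_j$ or $mk_j<n_j$, respectively, for all $j$. For the classical groups and components of type $A$, compare \cite{AZ2}.

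\section{Manifolds with a non-complex singular orbit}

If $S'=U/U_o$ is a CROSS, we give $TS'$ the complex structure of $U^\C/U_o^\C$. The ball bundles in $TS'$ are Stein manifolds, called \emph{Grauert tubes}. Every CROSS below has dimension at least $2$.

\subsection{Reduction to Grauert tubes}

The appearance of a CROSS in the next proposition goes back to Morimoto and Nagano \cite{MN}, who considered Stein manifolds.

\begin{proposition}\label{prop:real}
Assume that $S$ is not complex.
\begin{enumerate}
\item[(i)] The form $\rho_0$ is non-negative on $\cH$. It is positive on $\cH$ if $G$ is semisimple.
\item[(ii)] If $\rho_0$ vanishes on $\cH$, then a finite cover of a neighbourhood of $S$ is equivariantly biholomorphic to $A\times M'$. Here $M'$ is a Grauert tube over a CROSS $S'$, and $A$ is a complex torus with $\dim_\R A=\dim\fz=\operatorname{rank}_\R\cH$. If $\cH=0$, no covering is needed.
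\item[(iii)] If $\rho_0$ vanishes on $\cH$, then the conclusion of Proposition~\ref{prop:lin}(ii) holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $V$ is irreducible and $JV\ne V$, we have $V\cap JV=0$. Equivalently $T_oS+JT_oS=T_oM$. So $S\subset M^o$, and $\rho_0$ is the restriction of the form $\eta\ge0$ of Lemma~\ref{lem:anti}. Let
\[
\fa=\{X\in\fh^\perp:\ \hat X_o\in\cH,\ \eta(\hat X_o,J\hat X_o)=0\}.
\]
An element of $\fa$ normalizes $\fq_o$, and hence $\fh=\fq_o\cap\fg$. Being orthogonal to $\fh$, it commutes with $\fh$.

For $X\in\fa$ let $X^*\in\fa$ be defined by $\hat X^*_o=J\hat X_o$. Then $X^*-iX\in\fq_o$, so $[X,X^*]=[X,X^*-iX]$ lies in $\fq_o\cap\fg=\fh$. It is also orthogonal to $\fh$, because $[X,\fh]=0$. Therefore $[X,X^*]=0$. Applying (\ref{eq:cocycle}) to the K\"ahler form at $o$, we get $|\hat X_o|^2=c(X,X^*)$. Hence
\begin{equation}\label{eq:ac}
\fa\cap\ker c=0 .
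\end{equation}
If $G$ is semisimple, then $c=0$ and so $\fa=0$.

(ii) Now $\hat\fa_o=\cH_o$. Write $\fg=\fh\oplus\fv\oplus\fa$ orthogonally. The map $J$ gives an isomorphism of $H$-modules $\fv\cong T_oS/\cH_o\cong V$. So $\fv=[\fh,\fv]$, and $\fh+\fv\subset\ker c$. By (\ref{eq:ac}) we have $\fh+\fv=\ker c\supset\fg'$, and thus $\fa\subset\fz$.

If $Y\in\fz^\C$ and $\hat Y_o=0$, then $\hat Y$ vanishes on $S$. Since $\hat Y$ is holomorphic and $TS+JTS=TM|_S$, it vanishes identically. We use this twice. First, a central element of $\fh+\fv$ has no $\fv$-component, so it is zero. This gives
\[
\fa=\fz,\qquad \fh+\fv=\fg' .
\]
Second, $\hat X^*=J\hat X$ on all of $M$ for $X\in\fz$.

Replace $G$ by a finite cover $A\times G'$, where $A$ is a torus and $G'$ is semisimple. Then $H^0\subset G'$, and $G\times_HB$ is finitely covered by
\[
G\times_{H^0}B=A\times M',\qquad M'=G'\times_{H^0}B .
\]
The distribution $TA=\hat\fz$ is complex. It is $\omega$-orthogonal to $\hat\fg'$, hence orthogonal to it, and it is orthogonal to the normal geodesics. So $TM'=(TA)^\perp$ is complex too. As $J$ is $A$-invariant and $J\hat X=\hat X^*$, the complex structure is a product. If $\cH=0$, then $\fz=0$ and we keep $H$ in place of $H^0$.

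The singular orbit $S'$ of $M'$ is totally real, of half the dimension. Its isotropy group is transitive on the unit sphere of $\fv$. So $S'$ is a compact two-point homogeneous space of dimension at least $2$, that is, a CROSS \cite{Wa}. By uniqueness of the complexification of a real analytic manifold, the identity of $S'$ extends to an equivariant biholomorphism between neighbourhoods of $S'$ in $M'$ and in $TS'$.

(iii) Invariant functions descend from the cover, so we may work on $A\times M'$. Let $\beta$ be a closed invariant real $(1,1)$-form. We have $\beta(\hat\fz,\hat\fg')=0$, the distribution $\hat\fz$ is complex, and $\hat\fg'+J\hat\fg'=TM'$. So $\beta$ has no mixed terms. Being closed, it is the sum of a form on $A$ and a form on $M'$. If its pull back to $A\times S'$ vanishes, the first summand is zero and the second is exact. On the Stein manifold $M'$ an exact real $(1,1)$-form equals $\ddb u$, and we average $u$ over $G'$.
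\end{proof}

\subsection{K\"ahler--Einstein metrics on Grauert tubes}

\begin{proposition}\label{prop:tube}
Let $M$ be a Grauert tube over a CROSS $S$, and let $\lambda\le0$. Every $\lambda$-admissible datum is the datum of a germ with a complete non-compact extension. The extension is:
\begin{enumerate}
\item[(i)] a Grauert tube of finite radius with its Cheng--Yau metric, if $\lambda<0$;
\item[(ii)] $TS$ with a Stenzel metric, if $\lambda=0$ and $\omega_0=0$;
\item[(iii)] $T^*\CP^k$ with a multiple of Calabi's hyperk\"ahler metric and a parallel complex structure for which the zero section is not complex, if $\lambda=0$ and $\omega_0\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following computation from \cite{St}; see also \cite[Section 2]{Kan}. Let $s$ be a suitable constant multiple of the norm on $TS$. Put $j(s)=\sinh^{n-1}s\,\cosh^ds$, where $d=0$ for spheres and real projective spaces, and $d=1,3,7$ for the complex, quaternionic and Cayley projective spaces. There is an invariant volume form $\Omega$ on $TS$ with $\rho(\Omega)=0$ such that
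\[
(\ddb u(s))^n=\frac{u''(u')^{n-1}}{j(s)}\,\Omega .
\]
For $s>0$ the form $\ddb u(s)$ is positive if and only if $u',u''>0$. The distance from $S$ is then a constant multiple of $\int\sqrt{u''}\,ds$.

In particular $\rho_0=0$, so $\omega_0=0$ if $\lambda<0$. For $C>0$, Proposition~\ref{prop:MA} with $\beta=0$ gives a K\"ahler--Einstein germ $\ddb u$ with datum $(0,C\Omega|_S)$. With $x=u'$ it satisfies
\begin{equation}\label{eq:tube}
x^{n-1}x'=Ce^{-\lambda u}j(s),\qquad u(0)=x(0)=0 .
\end{equation}
Let $[0,s_1)$ be the maximal interval of existence. We have $x,x'>0$ on $(0,s_1)$.

If $\lambda=0$, then $x^n=nC\int_0^sj$. So $s_1=\infty$ and $x'$ grows exponentially. The metric is complete, and it is Stenzel's.

If $\lambda<0$, we may scale so that $\lambda=-1$. Since $j$ is increasing,
\[
\frac{x^{n+1}}{n+1}=C\int_0^s(e^u)'j\ \le\ Ce^uj=x^{n-1}x' .
\]
Thus $x'\ge x^2/(n+1)$ and $s_1<\infty$. By (\ref{eq:tube}) and maximality, both $x$ and $u$ tend to $\infty$ at $s_1$. For $s>s_1/2$ the same integral formula gives
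\[
\frac{x^{n+1}}{n+1}\ge Cj(s_1/2)\big(e^u-e^{u(s_1/2)}\big).
\]
With (\ref{eq:tube}) this yields $x'\le C_1x^2$ near $s_1$. So $\int\sqrt{x'}\,ds=\int dx/\sqrt{x'}$ diverges, and the metric is complete on $\{s<s_1\}$. A complete K\"ahler--Einstein metric with a given negative constant is unique \cite{CY}, so this is the Cheng--Yau metric.

It remains to consider $\lambda=0$ and $\omega_0\ne0$. There are no non-zero invariant $1$-forms on $S$, so $[\omega_0]\ne0$. Hence $S=\CP^k$ and $\omega_0$ is a multiple of the Fubini--Study form. Calabi \cite{Ca} constructed a complete hyperk\"ahler structure $(g,I_1,I_2,I_3)$ on $T^*\CP^k$, invariant under $SU_{k+1}$. The zero section is complex for $I_1$ and Lagrangian for $\omega_2$ and $\omega_3$. For $a>0$ and $0<\vartheta<\pi$, consider the K\"ahler structure
\[
(a g,\ J_\vartheta),\qquad J_\vartheta=\cos\vartheta\,I_1+\sin\vartheta\,I_2 .
\]
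The zero section is totally real for $J_\vartheta$, so a neighbourhood of it is canonically a Grauert tube. The K\"ahler form restricts to $a\cos\vartheta\,\omega_1|_{TS}$. If $e_1,\dots,e_n$ is a $g$-orthonormal basis of $T_oS$, the frame $e_1,J_\vartheta e_1,\dots,e_n,J_\vartheta e_n$ has volume $(a\sin\vartheta)^n$. The point $(a\cos\vartheta,a\sin\vartheta)$ runs over the whole upper half-plane, so all data occur.
\end{proof}

\section{K\"ahler--Einstein metrics on cohomogeneity one manifolds}

\subsection{Manifolds with one singular orbit}

We can now prove the main result. A \emph{complete extension} of a germ along $S$ is a complete K\"ahler--Einstein $G$-manifold in which a neighbourhood of $S$ embeds as an open set, equivariantly, holomorphically and isometrically.

\begin{theorem}\label{th:main}
Let $G$ be a compact connected Lie group, $M$ a cohomogeneity one K\"ahler $G$-manifold, $S$ a singular orbit, and $\lambda\in\R$.
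\begin{enumerate}
\item[(i)] The map $\omega\mapsto(\omega|_{TS},\omega^n|_S)$ is a bijection from the germs along $S$ of invariant K\"ahler--Einstein metrics on $(M,J)$ with constant $\lambda$ onto the $\lambda$-admissible data.
\item[(ii)] Such a germ has a complete non-compact extension if and only if $\lambda\le0$. This extension is unique.
\item[(iii)] If $S$ is complex, with normal bundle $E$, then (\ref{eq:lin}) is equivalent to $2\pi(c_1(S)+c_1(E))=\lambda[\omega_0]$. If $S$ is not complex and $G$ is semisimple, then admissible data exist for every $\lambda>0$, and they exist for a given $\lambda\le0$ if and only if $S$ is totally real.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The bijection for $\lambda\ne0$.} Given $(\omega_0,v)$, extend $v$ to an invariant volume form $\Omega$ and put $\beta=\rho(\Omega)/\lambda$. The pull back of $\beta$ to $S$ is $\omega_0$, so $\beta$ is positive on $\cH$. An invariant K\"ahler form $\omega$ with $\omega^n|_S=v$ satisfies $\omega^n=e^{-\lambda u}\Omega$ for a unique invariant $u$, and $u|_S=0$. It is Einstein with constant $\lambda$ if and only if $\omega=\beta+\ddb u$. By Proposition~\ref{prop:MA} there is exactly one such germ.

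\emph{Injectivity for $\lambda=0$.} Let $\omega$ and $\omega'$ be Ricci-flat germs with the same datum. Then $\rho_0=0$. By Proposition~\ref{prop:lin}(ii) or Proposition~\ref{prop:real}(iii), $\omega'=\omega+\ddb u$ with $u$ invariant and $u|_S=0$. The function $\log(\omega'^n/\omega^n)$ is invariant and pluriharmonic. It is constant by the maximum principle, and it vanishes on $S$. The uniqueness in Proposition~\ref{prop:MA} gives $u=0$.

\emph{Complete metrics for $\lambda\le0$.} Let $(\omega_0,v)$ be admissible, so that $\rho_0\le0$ on $\cH$. If $S$ is complex, Propositions~\ref{prop:lin} and~\ref{prop:bundle} give a germ with this datum and a complete non-compact extension of it.

If $S$ is not complex, Proposition~\ref{prop:real}(i) shows that $\rho_0$ vanishes on $\cH$, and that $\cH=0$ when $\lambda<0$. Lift the datum to the cover $A\times M'$. By (\ref{eq:cocycle}), $\omega_0$ is the sum of a flat K\"ahler form on $A$ and a closed invariant form on $S'$. So the datum is realized by the product of $A$ with a complete manifold from Proposition~\ref{prop:tube}.

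The deck group $H/H^0$ acts holomorphically near $A\times S'$, commutes with $G$, and preserves the datum. By injectivity it preserves the germ. By Lemma~\ref{lem:cont} its action extends to the complete manifold. The extended action commutes with the normal projection to $A\times S'$, so it is free. The quotient is the required extension.

This proves (i), and shows that every germ with $\lambda\le0$ extends. The extension is unique by Lemma~\ref{lem:cont}. For $\lambda>0$ a complete extension is compact by Myers' theorem. This proves (ii).

If $S$ is complex, it is the product of a torus and a flag manifold, so its invariant $1$-forms are closed. Hence a closed invariant $2$-form is determined by its class, which gives the first claim of (iii). The second follows from Propositions~\ref{prop:real} and~\ref{prop:tube}.
\end{proof}

\begin{remark}
Let $SU_{k+1}$, $k\ge2$, act diagonally on $\CP^k\times\CP^k$, and let $S$ be the orbit of pairs of orthogonal lines. It is neither complex nor totally real. By Theorem~\ref{th:main}, the germ along $S$ of the product Fubini--Study metric lies in a one-parameter family of invariant K\"ahler--Einstein germs with the same constant. No neighbourhood of $S$ has an invariant K\"ahler--Einstein metric with $\lambda\le0$.
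\end{remark}

\begin{remark}
The complete Ricci-flat metrics on $T\CP^k$ with non-exact K\"ahler form found in \cite{GGM} fall under Proposition~\ref{prop:tube}(iii). They are therefore hyperk\"ahler, although the introduction of that preprint states otherwise.
\end{remark}

\begin{remark}
Part (ii) fails for proper actions of non-compact groups. Let $SU_{1,1}$ act on the cotangent bundle of the hyperbolic plane. Formulas (\ref{eq:profile}) and (\ref{eq:calabi}) with $\theta=-\omega_0$ give a Ricci-flat germ with $P=1-x$ and $\varphi=x(2-x)/(2-2x)$. The Killing field which rotates the fibres has squared length proportional to $\varphi$. This blows up at finite distance, so there is no complete extension.
\end{remark}

\subsection{Classification of the complete non-compact manifolds}

\begin{theorem}\label{th:class}
Let $G$ be a compact connected Lie group and $M$ a complete non-compact cohomogeneity one K\"ahler--Einstein $G$-manifold. Then $M$ is holomorphically isometric to one of the following.
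\begin{enumerate}
\item[(a)] A homogeneous Hermitian holomorphic vector bundle $E$ (if $\lambda=0$), or a ball bundle in $E$ (if $\lambda<0$), with the metric (\ref{eq:profile})--(\ref{eq:calabi}). The base $(S,\omega_0)$ is a compact homogeneous K\"ahler manifold, $G$ is transitive on the sphere bundle, and $2\pi(c_1(S)+c_1(E))=\lambda[\omega_0]$. These bundles are listed in Remark~\ref{rem:torus} and Section~\ref{sec:dynkin}.
\item[(b)] A Grauert tube of finite radius over a CROSS, with its Cheng--Yau metric.
\item[(c)] A free quotient of $A\times M'$ by a finite group. Here $A$ is a flat complex torus, and $M'$ is a Stenzel or Calabi manifold as in Proposition~\ref{prop:tube}(ii), (iii). If $G$ is semisimple, then $M=M'$.
\item[(d)] A flat manifold $\R\times T^{2n-1}$, a hyperbolic annulus or a hyperbolic punctured disc.
\end{enumerate}
\end{theorem}

\begin{proof}
By Myers' theorem $\lambda\le0$. If $M$ has a singular orbit, it is the unique complete non-compact extension of its germ. The proof of Theorem~\ref{th:main} then gives (a), (b) or (c).

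Otherwise $M=\R\times G/L$ and $g=dt^2+g_t$, by Lemma~\ref{lem:orbits}. Put $T=\partial_t$ and $h=\Delta t$. The Riccati equation gives
\[
\dot h=-\lambda-|\nabla T|^2\le-\lambda-\frac{h^2}{2n-1}
\]
on all of $\R$. Hence $h^2\le-(2n-1)\lambda$. If $\lambda=0$, then $T$ is parallel. The orbit is then compact, homogeneous and Ricci-flat, so it is a flat torus. If $\lambda<0$ and $n=1$, then $M$ is a hyperbolic annulus or punctured disc. We now assume $\lambda<0$ and $n\ge2$, and derive a contradiction.

For $X\in\fg$ put $\langle\mu,X\rangle=-\frac1{2\lambda}\operatorname{div}(J\hat X)$. The identity $\nabla\operatorname{div}(J\hat X)=-2\lambda J\hat X$ shows that $\mu:M\to\fg$ is an equivariant moment map with
\[
\nabla\langle\mu,X\rangle=J\hat X,\qquad\Delta\mu=-2\lambda\mu,\qquad
\omega(\hat X,\hat Y)=\langle\mu,[X,Y]\rangle .
\]
Let $\mu(t)$ be its value along a normal geodesic with stabilizer $L$. Then $\langle\dot\mu,X\rangle=-g(JT,\hat X)$, so $\dot\mu\ne0$ and $\dot\mu\perp\fl$.

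\emph{Step 1: $\dot\mu(t)$ is never central.} Write $\omega^n=e^{\psi(t)}\Omega_*$. By Lemma~\ref{lem:anti}, $\ddb\psi=\eta-\lambda\omega>0$. The orbits have complex tangent lines, so the pull back of $\ddb\psi$ to an orbit is not zero. This pull back is $\frac12\dot\psi$ times the differential of the invariant $1$-form $g(JT,\cdot)$ on the orbit. So that form is not closed, which means $\dot\mu\notin\fz$. In particular $\fg'\ne0$.

\emph{Step 2: $|\mu|$ is bounded on a half-line.} The centralizer of $\mu(t)$ is an orthogonal sum $\fl\oplus\R Z_t$ with $\hat Z_t=-JT$. So $\mu(t)=\mu_0+x(t)Z_t$ for a constant $\mu_0\in\fl$, and $\frac d{dt}|\mu|^2=2x(t)$. If $x$ has no zero, then $|\mu|$ is monotone and the claim follows.

Suppose $x(t_0)=0$, and put $Z=Z_{t_0}$. Every $\mu(t)$ commutes with $\fl$, hence with $\mu_0=\mu(t_0)$. So $\mu(t)=\mu_0+y(t)Z$ with $y$ strictly monotone. By Step 1, $Z$ is not central. Take a Cartan subalgebra containing $\mu_0$ and $Z$, and a root which does not vanish on $Z$. This root vanishes at one point of the line $\mu_0+\R Z$, and there the dimension of the centralizer exceeds its generic value on the line. But the centralizer of $\mu(t)$ has constant dimension. So $y$ is not onto $\R$, and it is bounded on a half-line.

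\emph{Step 3.} We may assume that $|\mu|$ is bounded for $t\ge0$. Let $f(t)$ satisfy $\Delta f=\ddot f+h\dot f\ge0$. Then $\dot f\exp\int h$ is non-decreasing, so $f$ is monotone for large $t$. If $f$ is also bounded for $t\geq0$, then $\dot f$ is integrable on $[0,\infty)$. As $h$ is bounded, it follows that
\begin{equation}\label{eq:finite}
\int_0^\infty\Delta f\,dt<\infty .
\end{equation}
Let $X_a$ be an orthonormal basis of $\fg'$, and consider the invariant functions $\nu=\sum|\hat X_a|^2$ and $Q=\sum|\nabla\hat X_a|^2$. We have $\nu>0$, since the action on $G/L$ is almost effective. Each $X_a$ is a linear combination of brackets of the $X_b$, and $|[\hat X,\hat Y]|\le|\hat X||\nabla\hat Y|+|\hat Y||\nabla\hat X|$. So $\nu\le C\nu Q$ for a constant $C$, that is, $Q\ge1/C$. Using Bochner's formula for the second inequality, we get
\[
\tfrac12\Delta|\mu|^2\ge\nu-2\lambda|\mu|^2\ge\nu,\qquad
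\tfrac12\Delta\nu=Q-\lambda\nu\ge1/C .
\]
By (\ref{eq:finite}) for $f=|\mu|^2$, the function $\nu$ is integrable on $[0,\infty)$. It is monotone for large $t$, so it is bounded. Now (\ref{eq:finite}) for $f=\nu$ contradicts $\Delta\nu\ge2/C$.
\end{proof}

\subsection{Actions which do not preserve the complex structure}

We use the following result of Atiyah and Hitchin \cite[Chapters 8 and 9]{AH}. Suppose that $SU_2$ acts isometrically on a complete simply connected hyperk\"ahler $4$-manifold, has three-dimensional orbits, and rotates the complex structures. Then the manifold is flat, or Taub--NUT, or the simply connected double cover of the Atiyah--Hitchin manifold.

\begin{theorem}\label{th:iso}
Let $(M,g,J)$ be a complete non-compact K\"ahler--Einstein manifold on which a compact connected group $G$ acts isometrically with cohomogeneity one. If $\lambda\ne0$, then $G$ preserves $J$ and Theorem~\ref{th:class} applies. If $\lambda=0$, then $M$ is flat, or its universal cover is isometric to $\R^{2k}\times M_1$, where $M_1$ is one of the following:
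\begin{enumerate}
\item[(i)] a vector bundle over a flag manifold as in Theorem~\ref{th:class}(a);
\item[(ii)] the tangent bundle of a simply connected CROSS with a Stenzel metric;
\item[(iii)] the Taub--NUT space or the double cover of the Atiyah--Hitchin manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the de Rham decomposition of the universal cover. The connected group which lifts $G$ acts on each factor. A non-flat irreducible factor either has only two parallel orthogonal complex structures, or it is hyperk\"ahler and has a $2$-sphere of them. If $\lambda\ne0$ there are no flat or hyperk\"ahler factors, so $G$ preserves $J$.

Let $\lambda=0$, and suppose that $M$ is not flat. A homogeneous Ricci-flat manifold is flat \cite{AK}. So there is exactly one non-flat irreducible factor $M_1$, and the lifted group has a hypersurface orbit in it. Let $G_1$ be the closure of its image in the isometry group of $M_1$. It acts properly with cohomogeneity one. It is generated by a compact semisimple group and a closed central subgroup $T^a\times\R^b$.

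Suppose that $G_1$ preserves a parallel complex structure. The lattice $\Gamma=\mathbb Z^b$ acts freely, and the compact group $G_1/\Gamma$ acts on $M_1/\Gamma$. This quotient is not compact, since otherwise its Killing fields would be parallel. So Theorem~\ref{th:class} applies to it. As $M_1$ is irreducible, there is no torus factor. Calabi's metric with the complex structure $I_1$ is of type (a). So $M_1$ is as in (i) or (ii).

Otherwise $M_1$ is hyperk\"ahler and $G_1$ maps onto the group $SO_3$ of rotations of the complex structures. Then $\fg_1=\mathfrak{su}_2\oplus\fn$, where $\fn$ is a compact Lie algebra of triholomorphic fields. We need the following lemma.

\begin{lemma}
In this situation $\dim_\R M_1=4$.
\end{lemma}

\noindent\emph{Proof of the Lemma.} For $\xi,\zeta\in\R^3$ let $I_\zeta=\sum\zeta_aI_a$ and $\omega_\zeta=g(I_\zeta\cdot,\cdot)$. Label the Killing fields of $\mathfrak{su}_2$ so that $\mathcal L_{X_\xi}\omega_\zeta=\omega_{\xi\times\zeta}$. The $1$-forms $\iota_{X_\xi}\omega_\zeta+\iota_{X_\zeta}\omega_\xi$ are closed. So, as in \cite{BGM}, there is a function $\Phi$ on $M_1$, with values in the symmetric forms on $\R^3$, such that
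\[
\nabla\Phi(\xi,\zeta)=\tfrac12(I_\zeta X_\xi+I_\xi X_\zeta).
\]
By averaging we make $\Phi$ equivariant under $SU_2$.

In the same way, each $Y\in\fn$ has a unique $SU_2$-equivariant potential $\mu^Y:M_1\to\R^3$ with $d\mu^Y_\zeta=\iota_{\hat Y}\omega_\zeta$. By uniqueness the resulting maps $\mu_\zeta:M_1\to\fn$ are $\fn$-equivariant, so
\begin{equation}\label{eq:hk}
\omega_\zeta(\hat Y,\hat Y')=\langle\mu_\zeta,[Y,Y']\rangle .
\end{equation}
Equivariance under $SU_2$ gives $X_\xi\mu^Y_\xi=0$, that is, $\hat Y\Phi(\xi,\xi)=0$. Thus $\Phi$ is $\fn$-invariant, and its eigenvalues are $G_1$-invariant.

Consider the dense open set of regular points near which the eigenvalues have constant multiplicities. At such a point their gradients are $f_aT$, where $T$ is the unit normal to the orbit. Take an oriented orthonormal eigenbasis $e_a$ at this point as the basis of $\R^3$. Then $I_aX_a=f_aT$. Hence, for cyclic $(a,b,c)$,
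\begin{equation}\label{eq:hk2}
X_a=-f_aI_aT,\qquad\nabla\Phi(e_a,e_b)=\tfrac12(f_a-f_b)I_cT .
\end{equation}

Suppose that $f_1=f_2=f_3$ at all these points. Then $X_\xi=-I_\xi\nabla\phi$ everywhere, where $\phi=\frac13\operatorname{tr}\Phi$. Since $X_\xi$ is Killing, the Hessian of $\phi$ commutes with $I_\xi$. The equation $\omega_3=d\iota_{X_1}\omega_2=d\iota_{\nabla\phi}\omega_3$ now gives $\operatorname{Hess}\phi=\frac12g$. A complete manifold with such a function is Euclidean \cite{Ta}, a contradiction.

So at some point one of the $f_a$, say $f_3$, differs from both the others. Let $W$ be the orthogonal complement of $T,I_1T,I_2T,I_3T$ at that point. By (\ref{eq:hk2}) and the invariance of $\Phi$, we have $\hat\fn\subset\R I_3T\oplus W$. The $X_a$ are orthogonal to $W$ and the orbit is a hypersurface, so the projection $\pi:\fn\to W$ is onto. Moreover $\omega_\zeta(\hat Y,\hat Y')=\omega_\zeta(\pi Y,\pi Y')$.

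By (\ref{eq:hk}), the centralizer of $\mu_\zeta$ in $\fn$ is $\ker\pi$ for every $\zeta\ne0$. In particular the $\mu_\zeta$ commute, and they lie in one Cartan subalgebra. Since $\mu_\zeta$ is linear in $\zeta\in\R^3$, every root vanishes on $\mu_\zeta$ for some $\zeta\ne0$. So $(\ker\pi)^\C$ contains the Cartan subalgebra and all root spaces. Hence $\pi=0$ and $W=0$. This proves the lemma.

\smallskip
To finish, suppose that $SU_2$ has no three-dimensional orbit. Then near a principal orbit $M_1$ is locally a warped product of a surface and a round $2$-sphere. The reflections of the sphere are local isometries which reverse the orientation, so the two halves of the Weyl tensor have the same norm. One of them vanishes, so $M_1$ is flat, a contradiction. Thus the result of Atiyah and Hitchin applies and gives (iii).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AK} D.~Alekseevskii, B.~Kimel'fel'd, \emph{Structure of homogeneous Riemannian spaces with zero Ricci curvature}, Funct. Anal. Appl. 9 (1975).
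\bibitem{AS} D.~Alekseevsky, A.~Spiro, \emph{Invariant CR structures on compact homogeneous manifolds}, arXiv:math/9904054.
\bibitem{AZ1} D.~Alekseevsky, F.~Zuddas, \emph{Cohomogeneity one K\"ahler and K\"ahler--Einstein manifolds with one singular orbit I}, arXiv:1611.06521.
\bibitem{AZ2} D.~Alekseevsky, F.~Zuddas, \emph{Cohomogeneity one K\"ahler and K\"ahler--Einstein manifolds with one singular orbit II}, arXiv:1906.10633.
\bibitem{AH} M.~Atiyah, N.~Hitchin, \emph{The geometry and dynamics of magnetic monopoles}, Princeton Univ. Press, 1988.
\bibitem{AHR} H.~Azad, A.~Huckleberry, W.~Richthofer, \emph{Homogeneous CR-manifolds}, J. Reine Angew. Math. 358 (1985).
\bibitem{Be} A.~Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{BGM} C.~Boyer, K.~Galicki, B.~Mann, \emph{Quaternionic reduction and Einstein manifolds}, Comm. Anal. Geom. 1 (1993).
\bibitem{Ca} E.~Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
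\bibitem{CY} S.-Y.~Cheng, S.-T.~Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{CH} R.~Conlon, H.-J.~Hein, \emph{Classification of asymptotically conical Calabi--Yau manifolds}, arXiv:2201.00870.
\bibitem{DSt} A.~Dancer, I.~Strachan, \emph{K\"ahler--Einstein metrics with $SU(2)$ action}, Math. Proc. Cambridge Philos. Soc. 115 (1994).
\bibitem{DSw} A.~Dancer, A.~Swann, \emph{Hyperk\"ahler metrics of cohomogeneity one}, J. Geom. Phys. 21 (1997).
\bibitem{DW} A.~Dancer, M.~Wang, \emph{K\"ahler--Einstein metrics of cohomogeneity one}, Math. Ann. 312 (1998).
\bibitem{De} T.~Delcroix, \emph{The Yau--Tian--Donaldson conjecture for cohomogeneity one manifolds}, arXiv:2011.07135.
\bibitem{EW} J.-H.~Eschenburg, M.~Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. 10 (2000).
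\bibitem{GGM} P.~Gadea, J.~Gonz\'alez-D\'avila, I.~Mykytyuk, \emph{Ricci-flat K\"ahler metrics on tangent bundles of rank-one symmetric spaces of compact type}, arXiv:1905.04308.
\bibitem{HS} A.~Huckleberry, D.~Snow, \emph{Almost-homogeneous K\"ahler manifolds with hypersurface orbits}, Osaka J. Math. 19 (1982).
\bibitem{Kan} S.-J.~Kan, \emph{Complete Ricci-flat metrics through a rescaled exhaustion}, arXiv:1009.3705.
\bibitem{KS} N.~Koiso, Y.~Sakane, \emph{Non-homogeneous K\"ahler--Einstein metrics on compact complex manifolds}, Lecture Notes in Math. 1201, Springer, 1986.
\bibitem{Ma} Y.~Matsushima, \emph{Sur les espaces homog\`enes k\"ahl\'eriens d'un groupe de Lie r\'eductif}, Nagoya Math. J. 11 (1957).
\bibitem{MN} A.~Morimoto, T.~Nagano, \emph{On pseudo-conformal transformations of hypersurfaces}, J. Math. Soc. Japan 15 (1963).
\bibitem{PS1} F.~Podest\`a, A.~Spiro, \emph{K\"ahler manifolds with large isometry group}, Osaka J. Math. 36 (1999).
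\bibitem{PS2} F.~Podest\`a, A.~Spiro, \emph{Running after a new K\"ahler--Einstein metric}, arXiv:math/0101173.
\bibitem{St} M.~Stenzel, \emph{Ricci-flat metrics on the complexification of a compact rank one symmetric space}, Manuscripta Math. 80 (1993).
\bibitem{Ta} Y.~Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. 117 (1965).
\bibitem{VZ} L.~Verdiani, W.~Ziller, \emph{Initial value problems on cohomogeneity one manifolds, I}, arXiv:2412.06058.
\bibitem{Wa} H.-C.~Wang, \emph{Two-point homogeneous spaces}, Ann. of Math. 55 (1952).
\end{thebibliography}

\end{document}
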